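\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Bipartite realizations and chromatic number for degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}

\begin{document}
\maketitle

\begin{abstract}
The Bipartite Degree Realization problem asks whether a sequence of $n$
integers is the degree sequence of a bipartite graph, the bipartition not being
prescribed. Finding an efficient criterion has been an open problem for more
than forty years. It is proved that, under the Exponential Time Hypothesis,
there is no polynomial-time algorithm for this problem, and indeed none running
in time $n^{o(\log n/\log\log n)}$. The same lower bound holds for deciding
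whether a sequence has a $k$-colorable realization, for each fixed $k\ge2$, and
for computing the largest chromatic number of a realization.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A \DEF{realization} of an integer
sequence $D=(d_1,\dots,d_n)$ is a graph with these vertex degrees, and $D$ is
\DEF{graphic} if it has one. For graphic $D$, we write $\chi(D)$ and
$\omega(D)$ for the largest chromatic number and the largest clique number of a
realization. Sequences are always given term by term, so the input size is
polynomial in~$n$.

If the degrees on the two sides are specified separately, then the theorem of
Gale \cite{Ga} and Ryser \cite{Ry} decides whether a bipartite realization
exists. The question with unspecified sides goes back at least to the 1981
survey of S.~B.~Rao \cite{Rao}. Its algorithmic form is the following; see
\cite{BBPR,Wa}.

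\begin{problem}[Bipartite Degree Realization]\label{prob}
Can one decide in polynomial time whether a sequence has a bipartite
realization?
\end{problem}

Positive answers are known for restricted inputs. Bessy and Rautenbach
\cite{BR} computed the smallest and the largest chromatic number of a
realization when the degrees are bounded. Bar-Noy, B\"ohnlein, Peleg and Rawitz
\cite{BBPR} treated several further classes of sequences, and Mikl\'os
\cite{Mi} treated degrees confined to certain ranges linear in $n$. Wang
\cite{Wa} gave an algorithm that is fast in practice, and asked also about
$k$-colorable realizations. For comparison, Zhang and Tian \cite{ZT} recently
showed that recognizing the degree sequences of planar graphs is NP-complete.
We know of no earlier hardness result for Problem~\ref{prob}.

Our main result is the following reduction.

\begin{theorem}\label{thm-red}
From a $3$-CNF formula with $m$ clauses one can compute, in time
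$2^{O(\sqrt{m\log m})}$, a sequence of positive integers that has a bipartite
realization if and only if the formula is satisfiable. Moreover, each
triangle-free realization of this sequence is bipartite.
\end{theorem}

The Exponential Time Hypothesis (ETH), together with the Sparsification Lemma
\cite{IPZ}, says that satisfiability of such formulas cannot be decided in time
$2^{o(m)}$. Under this hypothesis, Problem~\ref{prob} has a negative answer. So
does the corresponding problem for $\chi(D)$.

\begin{theorem}\label{thm-main}
Assuming ETH, none of the following tasks can be performed for graphic sequences
$D$ of length $n$ in time $n^{o(\log n/\log\log n)}$:
\begin{itemize}
\item[\rm (a)] deciding whether $D$ has a $k$-colorable realization, for any
fixed $k\ge2$;
\item[\rm (b)] computing $\chi(D)$, or deciding whether $\chi(D)>\omega(D)$.
\end{itemize}
\end{theorem}

The reduction is not polynomial, and we do not claim NP-hardness. It does also
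exclude a good characterization of bipartite degree sequences, unless
unsatisfiability has proofs that can be checked in time
$2^{O(\sqrt{m\log m})}$.

Our construction resembles an argument of Dvo\v{r}\'ak and Mohar \cite{DM}. To prove the
Haj\'os Conjecture for degree sequences, they reduce a graph to a join of basic
pieces, the nontrivial ones being nearly regular, and then rebuild each such
piece from its degree counts. We prescribe the
degrees of many nearly regular bipartite pieces, consecutively joined, and
encode a formula in small transfers of vertices between the pieces. A piece can
be built as soon as the degree counts permit it, so only the inequalities
between pieces matter. The main difficulty is to force \emph{every} bipartite
realization to respect the pieces, and we do this by Diophantine approximation.
Part (b) then follows by hiding the sequence inside a basic graph in the sense
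of \cite{DM}.

\section{Preliminary results}

A \DEF{score pair} $(X,Y)$ consists of two finite multisets of non-negative
integers. Their entries are of two \DEF{kinds}, called \DEF{rows} and
\DEF{columns}, respectively, and the value of an entry is its \DEF{score}. The
\DEF{surplus} of the pair is
$$\sigma(X,Y)=\sum_{x\in X}x+\sum_{y\in Y}y-|X||Y|.$$
The pair is \DEF{realizable} if there is a bipartite graph between the rows and
the columns in which a row of score $x$ is non-adjacent to exactly $x$ columns,
and a column of score $y$ is adjacent to exactly $y$ rows. We use the
Gale--Ryser theorem in the symmetric form due to Moon \cite{Mo}.

\begin{theorem}\label{thm-gr}
A score pair $(X,Y)$ is realizable if and only if $\sigma(X,Y)=0$ and
$\sigma(R,C)\ge0$ for all $R\subseteq X$ and $C\subseteq Y$.
\end{theorem}

Suppose that a pair has $a$ entries of one kind and $b$ of the other. For each
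$x$ remove $\lambda(x)$ entries of the first kind with score $x$, and for each
$y$ add $\lambda'(y)$ entries of the second kind with score $y$; negative
numbers have the obvious meaning. Then the surplus increases by
\begin{equation}\label{eq:change}
\sum_x\lambda(x)(b-x)-\sum_y\lambda'(y)(a-y)
+\Big(\sum_x\lambda(x)\Big)\Big(\sum_y\lambda'(y)\Big).
\end{equation}

For a chain of nearly regular pieces, few inequalities have to be checked.

\begin{lemma}\label{lemma-pieces}
Let $(X,Y)$ have surplus $0$ and be partitioned into pairs
$(X_1,Y_1),\dots,(X_T,Y_T)$. Put $r_i=\sum_{h\le i}|X_h|$ and
$c_i=\sum_{h\le i}|Y_h|$, and let $\sigma_i$ be the surplus of the union of the
first $i$ pairs. Suppose that, for each $i$, we have $\sigma_i\ge0$ and
$$\tfrac14|Y_i|\le x-c_{i-1}\le\tfrac34|Y_i|\quad(x\in X_i),\qquad
\tfrac14|X_i|\le y-r_{i-1}\le\tfrac34|X_i|\quad(y\in Y_i).$$
Then $(X,Y)$ is realizable.
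\end{lemma}

\begin{proof}
Choose $(R,C)$ of minimum surplus and, subject to this, with $|R|+|C|$ maximum.
Then $R$ consists of the rows of score at most $|C|$, and $C$ of the columns of
score at most $|R|$. We may assume that $(R,C)\ne(X,Y)$. Let $(X_i,Y_i)$ be the
first pair not contained in $(R,C)$. If $R$ contained a row of a later pair,
then $|C|\ge c_i$, hence $X_i\subseteq R$, hence $|R|\ge r_i$ and
$Y_i\subseteq C$, a contradiction. The same holds for columns.

If $X_i$ or $Y_i$ is empty, then $\sigma(R,C)=\sigma_{i-1}\ge0$. Otherwise let
$\rho=|R\cap X_i|/|X_i|$ and $\gamma=|C\cap Y_i|/|Y_i|$, and put
$f(u,v)=\frac14(u+v)-uv$. The lower and the upper bounds on the scores give,
respectively,
$$\sigma(R,C)\ge\sigma_{i-1}+|X_i||Y_i|f(\rho,\gamma),\qquad
\sigma(R,C)\ge\sigma_i+|X_i||Y_i|f(1-\rho,1-\gamma).$$
Since $f(u,v)\ge0$ when $u,v\ge0$ and $u+v\le1$, we get $\sigma(R,C)\ge0$.
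\end{proof}

Next we pass from score pairs to degree sequences. Let $(X,Y)$ have $2p$ rows,
$2q$ columns and total score $2pq$. Obtain $X^*$ from $X$ by adding six rows of
scores $0,0,1,1,q,q$. Obtain $Y^*$ from $Y$ by adding two columns of score $p$
and then raising the score of every column by $2$. Let $D(X,Y)$ consist of the
numbers $p+q+4-x$ for $x\in X^*$ and the numbers $y\in Y^*$.

\begin{lemma}\label{lemma-embed}
Suppose that $p$, $q$ and all scores in $(X,Y)$ are divisible by $4$.
\begin{itemize}
\item[\rm (a)] If $(X,Y)$ can be partitioned into two realizable pairs, each
with $p$ rows and $q$ columns, then $D(X,Y)$ has a bipartite realization.
\item[\rm (b)] Every triangle-free realization of $D(X,Y)$ is bipartite. If
there is one, then $(X^*,Y^*)$ can be partitioned into two realizable pairs,
each with $p+3$ rows, $q+1$ columns, and exactly one row of score $1$.
\end{itemize}
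\end{lemma}

\begin{proof}
Put $p'=p+3$ and $q'=q+1$.

(a) To each of the two graphs add a column adjacent to all old rows. Then add
three rows: one adjacent to all columns, one to the old columns only, and one to
the new column only. Finally, join each row of one graph to each row of the
other.

(b) The total score of $(X^*,Y^*)$ is $2p'q'$. Hence the degree sum of the rows
exceeds that of the columns by $2p'^2$, and the $2p'$ rows span $p'^2$ more
edges than the columns do. By Mantel's theorem, the rows induce $K_{p',p'}$,
with sides $X_1,X_2$, and the columns are independent. All neighbors of a column
lie in one $X_i$, so the graph is bipartite. Let $Y_i$ be the set of columns
with neighbors in $X_i$. Counting the edges between $X_i$ and $Y_i$ gives
$$\sum_{x\in X_i}x+\sum_{y\in Y_i}y=p'q'\equiv3\pmod4.$$
Therefore $X_i$ contains exactly one row of score $1$, and $|Y_i|$ is odd. That
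row has $q$ neighbors in $Y_i$, so $|Y_i|\ge q'$ for $i=1,2$. Thus $|Y_i|=q'$,
and the edges between $X_i$ and $Y_i$ realize $(X_i,Y_i)$.
\end{proof}

The last lemma of this section is the usual packing of equations into digits,
as in the NP-completeness proof for Subset Sum.

\begin{lemma}\label{lemma-eq}
Given a $3$-CNF formula with $m$ clauses and an integer $1\le w\le m$, one can
construct in polynomial time $K\le7m/w+3$ equations
\begin{equation}\label{eq:system}
\sum_{i=1}^{\ell}a_{hi}z_i=b_h\qquad(1\le h\le K),
\end{equation}
with $\ell\le8m$, $a_{hi}\in\{0,1,8,\dots,8^{w-1}\}$ and $0<b_h<8^w$, that have
a solution $z\in\{0,1\}^\ell$ if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Repeating literals, assume that each clause has exactly three. For the $t$-th
occurrence of a variable take unknowns $y_t,\bar y_t$, and impose
$y_t+\bar y_t=1$ and, if $t>1$, $\bar y_{t-1}+y_t=1$. For each clause require
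that the unknowns representing its literals, together with two new unknowns,
have sum $3$. Each unknown occurs in at most one equation of each of these three
types. Divide the equations of each type into groups of size at most $w$, and
add up each group with multipliers $1,8,8^2,\dots$. No carries occur, since each
original equation has at most five unknowns.
\end{proof}

\section{Chain systems}

Let $J\ge4$ and $r\ge2$ be even, and let $L,N,\Lambda\ge2$ be integers. Define
$F_0=0$, $F_1=1$ and $F_{i+1}=\Lambda F_i+F_{i-1}$, and put $P_j=4F_{r+j}$. Note
that $\Lambda P_j\le P_{j+1}\le2\Lambda P_j$ for $j\ge0$.

A \DEF{chain system} assigns a non-empty interval of integers
$I_{jso}\subseteq[-N,N]$ to each \DEF{level} $j\in\{1,\dots,J\}$, \DEF{block}
$s\in\{1,\dots,L\}$ and \DEF{offset} $o\in\{2,3,4\}$. A \DEF{choice} $\delta$
selects numbers $\delta_{jso}\in I_{jso}$. It determines \DEF{slopes}
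$\nu_{js}$ and \DEF{heights} $g_{js}$ by $\nu_{j0}=g_{j0}=0$ and
$$\nu_{js}=\nu_{j,s-1}+\sum_o\delta_{jso},\qquad
g_{js}=g_{j,s-1}+6\nu_{j,s-1}+\sum_o(6-o)\delta_{jso}.$$
We require that $I_{jso}=\{0\}$ if $j=J$ or $s=L$, and that the intervals of
level $1$ are single points which give $\nu_{1L}=g_{1L}=0$.

A choice with $\nu_{jL}=g_{jL}=0$ for every $j$ is
\begin{itemize}
\item a \DEF{weak solution} if $P_{j'}g_{j's}<P_jg_{js}+P_1$ for all $s$ and all
$j<j'$;
\item a \DEF{strong solution} if $P_{j+1}g_{j+1,s}\le P_jg_{js}$ and
$\nu_{js}\nu_{j+1,s}\ge0$ for all $s$ and all $j<J$.
\end{itemize}
With $C_0$ a sufficiently large absolute constant, we call the system
\DEF{spread} if
\begin{equation}\label{eq:spread}
\Lambda\ge C_0JL^3\qquad\hbox{and}\qquad P_0\ge N^2(2\Lambda)^{J+3}.
\end{equation}

\begin{lemma}\label{lemma-chain}
Given a $3$-CNF formula with $m$ clauses, where $m$ is large, one can construct
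in polynomial time a spread chain system with $LP_J=2^{O(\sqrt{m\log m})}$. The
system has a strong solution if the formula is satisfiable, and no weak solution
otherwise.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma-eq} with $w=\lceil\sqrt{m\log m}\,\rceil$. Let $Q$ be the
least power of $2$ with $Q\ge4\ell$, and set
$$J=2K+4,\quad L=\ell(4m+2)+2,\quad\Lambda=m^8,\quad
N_0=6Q^264^w(2\Lambda)^J,\quad N=2N_0^2.$$
For large $m$ we have $\Lambda\ge C_0JL^3$ and $N_0\le2^m$. Take the least even
$r$ for which (\ref{eq:spread}) holds. Then
$\log(LP_J)=O(w+J\log m)=O(\sqrt{m\log m})$.

Level $j^*=K+2$ will choose the unknowns. Equation $h$ of (\ref{eq:system}) will
be tested twice, at level $1+h<j^*$ and at level $j^*+h$. All intervals of
levels $J-1$ and $J$ are $\{0\}$. For $2\le j\le J-2$ and $1\le i\le\ell$ we now
define a positive integer $e_{ji}$, write $W_{ji}=3\cdot2^{e_{ji}-1}P_j$, and
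define an interval $\Gamma_j$.

At level $j^*$, let $e_{j^*i}$ be least such that
$W_{j^*i}\ge3Q^264^wP_J$. Denote this common value of $W_{j^*i}$ by $Z$, so that
$Z\le N_0P_1$, and let $\Gamma_{j^*}=[0,\ell]$. If level $j$ tests equation $h$,
put
$$a'_{hi}=\max(1,Qa_{hi}),\qquad 2^{e_{ji}}=Q8^w/a'_{hi},\qquad
W_j=\tfrac32Q8^wP_j=a'_{hi}W_{ji},$$
and let $\Gamma_j$ consist of the integers $c$ with $|W_jc-Qb_hZ|\le QZ/2$. In
all cases $2^{e_{ji}}\le N_0$ and $\emptyset\ne\Gamma_j\subseteq[0,N_0]$.

Let us describe the blocks of a level $j$ with $2\le j\le J-2$. The first block
has the intervals $-\Gamma_j$, $\{0\}$ and $[-N,N]$ at offsets $2$, $3$ and $4$.
Subject to $g_{j1}=0$, the possible values of $\nu_{j1}$ are exactly the members
of $\Gamma_j$. A block of \DEF{type} $o$ has the interval $[-N,N]$ at offset $o$
and $\{0\}$ at the other offsets. For such a block,
\begin{equation}\label{eq:type}
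g_{js}-g_{j,s-1}=o\,\nu_{j,s-1}+(6-o)\nu_{js}.
\end{equation}
So if the height stays zero, the types $2$, $3$ and $4$ multiply the slope by
$-\frac12$, $-1$ and $-2$.

Divide the blocks $2,\dots,L-1$ into $\ell$ consecutive \DEF{cells} of $4m+2$
blocks. In cell $i$, the first $e_{ji}\le m$ blocks have type $4$, the last
$e_{ji}$ have type $2$, and the others have type $3$. Let $s_i$ be the
$(2m+1)$-st block of this cell, and write $V_{ji}=P_jg_{js_i}$.

Suppose that $g_{js}=0$ for all $s\notin\{s_1,\dots,s_\ell\}$. Let $c$ and $c'$
be the slopes before and after cell $i$. By (\ref{eq:type}), the slopes after
the blocks $s_i-1$, $s_i$ and $s_i+1$ are
$$2^{e_{ji}}c,\qquad-2^{e_{ji}-1}(c+c'),\qquad2^{e_{ji}}c',$$
and $V_{ji}=W_{ji}(c-c')$. If also $\nu_{jL}=0$, then
\begin{equation}\label{eq:level}
V_{ji}=W_{ji}k_{ji}\quad\hbox{for integers $k_{ji}$ with}\quad
\sum_ik_{ji}\in\Gamma_j.
\end{equation}
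Conversely, any non-negative integers $k_{ji}$ with sum in $\Gamma_j$ arise in
this way. The resulting slopes have absolute value at most $N_0^2$, so the
intervals $[-N,N]$ suffice, and they satisfy $(-1)^{s-1}\nu_{js}\ge0$. At a
level testing equation $h$, the condition on the sum in (\ref{eq:level}) reads
\begin{equation}\label{eq:test}
\Big|\sum_ia'_{hi}V_{ji}-Qb_hZ\Big|\le QZ/2.
\end{equation}

It remains to define level $1$. Let $H=\lceil3Z/(2P_1)\rceil$. Prescribe the
values $(H,-H,0)$ in each block $s_i$, the values $(-H,H,0)$ in each block
$s_i+1$, and zeros elsewhere. All slopes of level $1$ are then zero. Its heights
are $H$ at $s_1,\dots,s_\ell$ and zero elsewhere.

Observe that every $z\in\{0,1\}^\ell$ satisfies
\begin{equation}\label{eq:approx}
0\le\sum_ia'_{hi}z_i-Q\sum_ia_{hi}z_i\le Q/4.
\end{equation}

Suppose first that $z$ solves (\ref{eq:system}). Put $V_{j^*i}=z_iZ$. For
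$j=j^*-1,\dots,2$, obtain $V_{ji}$ by rounding $V_{j+1,i}$ up to a multiple of
$W_{ji}$. For $j=j^*+1,\dots,J-2$, obtain it by rounding $V_{j-1,i}$ down. These
numbers are non-negative and non-increasing in $j$, and
$$|V_{ji}-z_iZ|\le3Q8^wP_J\le\frac{Z}{4\ell8^w}.$$
Together with (\ref{eq:approx}), this gives (\ref{eq:test}). It also gives
$V_{2i}\le P_1H$. Hence we have a strong solution.

Now consider a weak solution. Comparison with levels $1$ and $J$ shows that
$g_{js}=0$ for $s\notin\{s_1,\dots,s_\ell\}$, so (\ref{eq:level}) holds. The
same comparison gives $-Z<V_{j^*i}<2Z$. Thus $V_{j^*i}=z_iZ$ with
$z_i\in\{0,1\}$. Note that $P_1\sum_ia'_{hi}<QZ/4$. At level $1+h$ we have
$V_{ji}>z_iZ-P_1$, so (\ref{eq:test}) and (\ref{eq:approx}) yield
$\sum_ia_{hi}z_i<b_h+1$. At level $j^*+h$ we have $V_{ji}<z_iZ+P_1$, and they
yield $\sum_ia_{hi}z_i>b_h-1$. Therefore $z$ solves (\ref{eq:system}).
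\end{proof}

\section{Bipartite realizations}

Fix a spread chain system. The constants implicit in $O(\cdot)$ in this section
are absolute and do not depend on $C_0$. For $1\le j\le J$ and $0\le s\le L$,
put
$$t_{js}=6sP_j+6L(P_{j-2}+P_{j-4}+\cdots),$$
where the sum runs over positive indices. Let $p=t_{JL}$ and $q=t_{J-1,L}$. We
construct a score pair in three steps. Entries of odd levels will be rows, and
entries of even levels will be columns. An entry of level $j$, block $s$ and
offset $o$ has score $t_{j,s-1}+oP_j$.

\medskip
\emph{Step 1: the pieces.} For $j<J$ take an \DEF{upper list} $U^+_{js}$ of
$6P_{j+1}$ entries of level $j$ and block $s$. For $j>1$ take a \DEF{lower list}
$U^-_{js}$ of $6P_{j-1}$ such entries. Each list has $N$ entries of offset $2$,
$N$ of offset $4$, and all others of offset $3$. In $U^+_{11}$ only, replace
twelve entries of offset $3$ by three rows of score $0$ and nine entries of
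offset $4$. This preserves the total score.

The \DEF{piece} $(j,s)$, for $j<J$, is $U^+_{js}\cup U^-_{j+1,s}$. Let $\cA$
consist of the pieces with $j$ odd, in lexicographic order. Let $\cB$ consist of
$6LP_1$ \DEF{bottom columns} of score $0$, then the pieces with $j$ even in
lexicographic order, and finally $6LP_J$ rows of score $q$. The initial segment
of $\cA$ or $\cB$ that ends with the piece $(j,s)$ has $t_{j+1,s}$ entries of
the kind of level $j$ and $t_{js}$ entries of the other kind. Its surplus is
$0$, since the average offset in every list is $3$. Each of $\cA$ and $\cB$ has
$p$ rows, $q$ columns and surplus $0$.

\medskip
\emph{Step 2: the transfers.} Given a choice $\delta$, remove $\delta_{jso}$
entries of offset $o$ from $U^+_{js}$ and add as many to $U^-_{js}$, whenever
these lists exist. Call the results $\cA(\delta)$ and $\cB(\delta)$. Their union
does not depend on $\delta$, because levels $1$ and $J$ offer no choice. Since
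$\nu_{1L}=g_{1L}=0$, it has $2p$ rows, $2q$ columns and total score $2pq$.

For each $j,s,o$, designate $\max I_{jso}-\min I_{jso}$ entries as \DEF{loose},
so that the choices correspond to the ways of distributing the loose entries
between the upper and lower lists. All other entries of the lists, except for
the three rows of score $0$, are \DEF{fixed}. Each fixed entry belongs to the
same list for all $\delta$.

\medskip
\emph{Step 3: the perturbation.} In each piece $(j,s)$ alter the fixed entries
as follows.
\begin{itemize}
\item In $U^+_{js}$, change the offset of $12P_j$ of them from $3$ to $2$. Then
subtract $P_{j-1}$, $2P_{j-1}$ or $3P_{j-1}$ from each of them, subtracting
$12P_{j+1}P_{j-1}$ in total.
\item In $U^-_{j+1,s}$, change the offset of $12P_{j-1}$ of them from $3$ to
$4$. Then add $P_j$, $2P_j$ or $3P_j$ to each of them, adding $12P_j^2$ in
total.
\end{itemize}
This is possible by (\ref{eq:spread}), and the total score of the piece does not
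change. A fixed entry of level $j$ and block $s$ now has score
\begin{equation}\label{eq:fixed}
t_{j,s-1}+oP_j+vP_{j-1},\qquad o\in\{2,3,4\},
\end{equation}
where $v\in\{-3,-2,-1\}$ in an upper list and $v\in\{1,2,3\}$ in a lower list.

From now on $\cA(\delta)$ and $\cB(\delta)$ denote the perturbed pairs, and
$(X,Y)$ is their union. It satisfies the assumptions of
Lemma~\ref{lemma-embed}.

\begin{lemma}\label{lemma-complete}
If the system has a strong solution, then $D(X,Y)$ has a bipartite realization.
\end{lemma}

\begin{proof}
Let $\delta$ be a strong solution. By (\ref{eq:change}), the initial segment
ending with the piece $(j,s)$ has surplus
$$P_jg_{js}-P_{j+1}g_{j+1,s}+\nu_{js}\nu_{j+1,s}\ge0.$$
Indeed, each earlier level $i$ contributes nothing, as $\nu_{iL}=g_{iL}=0$. For
the same reason, each of $\cA(\delta)$ and $\cB(\delta)$ has $p$ rows, $q$
columns and surplus $0$.

Apply Lemma~\ref{lemma-pieces}, treating the three rows of score $0$, the bottom
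columns, and the rows of score $q$ as separate pairs with one side empty. Every
other entry, say of level $j$ and block $s$, exceeds $t_{j,s-1}$ by an amount
between $1.9P_j$ and $4.1P_j$. Its piece has $6P_j+O(N)$ entries of the other
kind and is preceded by $t_{j,s-1}+O(LN)$ such entries. By (\ref{eq:spread}),
the required bounds hold. So both pairs are realizable, and
Lemma~\ref{lemma-embed}(a) applies.
\end{proof}

\begin{lemma}\label{lemma-sound}
If $D(X,Y)$ has a bipartite realization, then the system has a weak solution.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the two pairs given by Lemma~\ref{lemma-embed}(b). There are
five rows of score $0$, and we may assume that at least three are in $A$. The
bottom columns now have score $2$, so all of them are in $B$.

Let $\delta$ be the choice that distributes the loose entries as $A$ and $B$ do.
Extend $\cA(\delta)$ and $\cB(\delta)$ to a partition of $(X^*,Y^*)$ by giving
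each of them new rows of scores $0,1,q$ and one of the new columns. A fixed
entry is \DEF{misplaced} if it lies in $\cA(\delta)\cap B$ or in
$\cB(\delta)\cap A$. Let $\mu_j$ be the number of misplaced entries of level
$j$, and put $M_j=\mu_1+\dots+\mu_j$ and $N_1=4JLN$. Our aim is to show that
$M_J=0$.

We record the difference between $(A,B)$ and the arrangement of Step~1 by
weighted points. Their positions are the scores before the columns were raised
by $2$. In level $j$ and block $s$, put weight $\delta_{jso}$ at
$t_{j,s-1}+oP_j$, weight $1$ at each misplaced upper entry, and weight $-1$ at
each misplaced lower entry. If $B$ has $1+\lambda_0$ rows of score $0$, put
weight $\lambda_0\in\{-1,0,1\}$ at the point $0$, in level $1$ and block $1$.
Define
$$\hat\nu_{js}=\sum\lambda,\qquad G_{js}=\sum\lambda\,(t_{js}-x),$$
summing over the points $x$, of weight $\lambda$, in the first $s$ blocks of
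level $j$ and in all blocks of levels $j-2,j-4,\dots$. The absolute values of
these weights add up to at most $N_1+M_j$.

Let $j<J$. In $A$ if $j$ is odd, and in $B$ if $j$ is even, take all entries of
the kind of level $j$ with position less than $t_{js}$, and all entries of the
other kind with position less than $t_{j+1,s}$. Without any weights their
surplus would be $1$: the extension adds rows of scores $0$ and $1$, and raises
the columns by $2$. So Theorem~\ref{thm-gr} and (\ref{eq:change}) give
\begin{equation}\label{eq:chain}
G_{j+1,s}\le G_{js}+\hat\nu_{js}\hat\nu_{j+1,s}+1.
\end{equation}
Next apply Theorem~\ref{thm-gr} to the $t_{1L}$ bottom columns and the set $R$
of rows of $B$ with score less than $t_{1L}$. Since $\nu_{1L}=g_{1L}=0$, we get
\begin{equation}\label{eq:base}
2t_{1L}-1+G_{1L}=\sum_{x\in R}(t_{1L}-x)\le2t_{1L}.
\end{equation}

\medskip
\emph{A rough bound.} We first prove by induction that
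\begin{equation}\label{eq:rough}
\mu_j\le105L^2P_{j-1}.
\end{equation}
Each term of the sum in (\ref{eq:base}) is at least $P_1$, so $\mu_1\le12L$. Let
$j\ge2$, and consider the pair, $A$ or $B$, to which the pieces $(j-1,s)$ should
belong. Its entries from the upper lists of levels $j-1,j-3,\dots$, together
with the bottom columns if $j$ is odd, number at least
$t_{jL}-O(L^2P_{j-2})$. We can therefore select $a=t_{jL}-P_j/2$ of them. Their
total score is at most $7LP_j\cdot7LP_{j-1}$. Suppose that this pair has $b$
entries of level $j$. Each has score at most $t_{jL}-P_j$, so
Theorem~\ref{thm-gr} gives
$$ab\le49L^2P_{j-1}P_j+b(t_{jL}-P_j).$$
Thus $b\le98L^2P_{j-1}$. This bounds the number of misplaced upper entries of
level $j$. There are at most $7LP_{j-1}$ lower entries, and (\ref{eq:rough})
follows.

\medskip
\emph{An exact identity.} The pair $A$ has $p+3$ rows, $q+1$ columns and
surplus $0$, as does the extension of $\cA$. Apply (\ref{eq:change}) to the
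whole of $A$. The product term vanishes, and entries at the top positions $q$
and $p$ contribute nothing to the other two terms. Hence
\begin{equation}\label{eq:total}
G_{J-1,L}=G_{JL}.
\end{equation}
Put $G_{-1,L}=G_{0L}=0$. By (\ref{eq:fixed}),
\begin{equation}\label{eq:diff}
G_{jL}-G_{j-2,L}=\kappa_jP_j+\mu'_jP_{j-1},
\end{equation}
where $\mu'_j\in[\mu_j,3\mu_j]$ is the sum of $|v|$ over the misplaced entries
of level $j$, and $\kappa_j$ is an integer with
$|\kappa_j|\le6L(N_1+M_j)=O(L^3P_{j-1})$. Here we used that the weight of a
misplaced entry and its coefficient $v$ have opposite signs. Now
(\ref{eq:total}) becomes
\begin{equation}\label{eq:alt}
\sum_{j=1}^J(-1)^j(\kappa_jP_j+\mu'_jP_{j-1})=0.
\end{equation}

Let $\varphi\in(\Lambda,\Lambda+1)$ satisfy $\varphi^2=\Lambda\varphi+1$, and
put $\theta_j=\varphi^{-r-j}$. By induction, $F_i\le\varphi^{i-1}$ and
$\varphi F_i-F_{i+1}=-(-\varphi)^{-i}$. Therefore
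$$P_j\theta_j\le4/\Lambda\qquad\hbox{and}\qquad
\tfrac{\varphi}{4}(-1)^jP_j\equiv-\theta_j\pmod1.$$
Multiplying (\ref{eq:alt}) by $\varphi/4$, we see that
$\sum_j(\mu'_j\theta_{j-1}-\kappa_j\theta_j)$ is an integer. By
(\ref{eq:rough}), its absolute value is $O(JL^3/\Lambda)$, which is less than
$1$ if $C_0$ is large. Consequently,
\begin{equation}\label{eq:identity}
\sum_{j=1}^J\mu'_j\theta_{j-1}=\sum_{j=1}^J\kappa_j\theta_j.
\end{equation}

\medskip
\emph{No entry is misplaced.} For $0\le j<J$ let
$\beta_j=1+(N_1+M_j)(N_1+M_{j+1})$, and let $\beta_{-1}=0$. By
(\ref{eq:chain}), (\ref{eq:base}) and (\ref{eq:diff}),
\begin{equation}\label{eq:kappa}
\kappa_jP_j\le\beta_{j-1}+\beta_{j-2}.
\end{equation}
By (\ref{eq:rough}), $\beta_{j-1}\le2N_1^2+O(L^2P_{j-1})M_j$. Put
$S=\sum_j\mu_j\theta_{j-1}$, and note that $\sum_jM_j\theta_j\le S$. Then
(\ref{eq:identity}) and (\ref{eq:kappa}) give
$$S\le2\sum_{j=1}^J\frac{\beta_{j-1}\theta_j}{P_j}
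\le\frac{8N_1^2\theta_1}{P_1}+O\Big(\frac{L^2}{\Lambda}\Big)S.$$
Using (\ref{eq:spread}) and $N_1\le\Lambda N$, we obtain
$S\le16N_1^2\theta_1/P_1<\theta_J$. A single misplaced entry would contribute
more than this to $S$. Thus $M_J=0$.

\medskip
\emph{The choice $\delta$ is a weak solution.} Now $\beta_j\le2N_1^2$, and
$2JN_1^2<P_1$ by (\ref{eq:spread}). As $\kappa_j$ is an integer,
(\ref{eq:kappa}) gives $\kappa_j\le0$, and then (\ref{eq:identity}) gives
$\kappa_j=0$. So $G_{jL}=0$ for every $j$. Summing (\ref{eq:chain}) yields
\begin{equation}\label{eq:weak}
G_{j's}<G_{js}+P_1\qquad(j<j').
\end{equation}
Since $G_{1L}=\lambda_0t_{1L}$, we have $\lambda_0=0$ and $\hat\nu_{1L}=0$.
Level $J$ carries no weight, so $6LP_J\hat\nu_{JL}=G_{JL}-G_{J-2,L}=0$. The last
block of each level carries no weight either, so
$G_{j,L-1}=-6P_j\hat\nu_{jL}$. Comparing level $j$ with levels $1$ and $J$ in
(\ref{eq:weak}), for $s=L-1$, we conclude that $\hat\nu_{jL}=0$ for every $j$.

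It follows that $\hat\nu_{js}=\nu_{js}$ and $G_{js}=P_jg_{js}$ throughout. Hence
$\nu_{jL}=g_{jL}=0$ for every $j$, and (\ref{eq:weak}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-red} and \ref{thm-main}(a)]
Formulas of bounded size can be solved directly. For the others, take the system
of Lemma~\ref{lemma-chain} and output $D(X,Y)$. This sequence has length
$n=O(LP_J)=2^{O(\sqrt{m\log m})}$ and can be written down in time polynomial in
$n$. Lemmas \ref{lemma-complete}, \ref{lemma-sound} and \ref{lemma-embed}(b)
give Theorem~\ref{thm-red}.

For such $n$ we have $n^{o(\log n/\log\log n)}=2^{o(m)}$. Sequences that are not
graphic can be rejected in polynomial time, so Theorem~\ref{thm-main}(a) follows
for $k=2$. For larger $k$, add $k-2$ to each degree and append $k-2$ terms equal
to $n+k-3$. The realizations of the new sequence are exactly the joins of
$K_{k-2}$ with realizations of the old one.
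\end{proof}

\section{The largest chromatic number}

A nontrivial basic graph in the sense of \cite{DM} has odd order $n$ and
chromatic number $(n+1)/2$, which exceeds the clique number of every graph with
the same degrees. The smallest example is $C_5$. We shall use small
perturbations of the complement of a blow-up of $C_5$ and, as in \cite{DM},
study their colorings through matchings in the complement. Two known results are
needed.

\begin{theorem}[H\"aggkvist \cite{Ha}]\label{thm-ha}
A triangle-free graph of order $n$ with minimum degree greater than $3n/8$ has a
homomorphism to $C_5$.
\end{theorem}

\begin{theorem}[Yin and Li \cite{YL}]\label{thm-yl}
Let $D$ be a graphic sequence $d_1\ge\dots\ge d_n$. If $n\ge2k$, $d_k\ge k-1$
and $d_{2k}\ge k-2$, then $\omega(D)\ge k$.
\end{theorem}

Let $b$ be a sequence of positive integers with sum $B$. Put $s=100B+1$, and pad
$b$ with zeros to length $5s$.

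\begin{lemma}\label{lemma-basic}
Let $M$ be a graph on $5s$ vertices in which each vertex $v$ has degree
$2s-b_v$. If $\chi(\overline M)\ge(5s+1)/2$, then $b$ has a triangle-free
realization.
\end{lemma}

\begin{proof}
By assumption, $V(M)$ has no partition into edges and triangles, since such a
partition would have fewer than $5s/2$ parts. We first show that $M$ is
triangle-free. Suppose that $T$ is a triangle. Then $M-T$ has no perfect
matching. By Tutte's theorem there is a set $X\supseteq T$, of size $x$ say,
such that $M-X$ has at least $x-1$ odd components. Every component has at least
$2s-B-x+1$ vertices, so
$$(x-1)(2s-B-x+1)+x\le5s.$$
The left side is concave in $x$ and exceeds $5s$ at $x=4$ and at $x=2s-B-1$.
Hence $x=3$ or $x\ge2s-B$.

If $x=3$, there are exactly two components. Both are odd, have order at most
$3s+B$, and have minimum degree at least $2s-B-3$. Each contains a triangle by
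Mantel's theorem, and the rest of it has a perfect matching by Dirac's theorem.
This gives a partition into edges and triangles, a contradiction.

Let $x\ge2s-B$. Then all components have order at most $s+2B+2$. A component $C$
of order $c$ sends at least $c(2s-c+1)-\sum_{v\in C}b_v$ edges to $X$. The first
term is $2s$ for $c=1$, is $4s-2$ for $c=2$, and is at least $6s-6$ otherwise.
Also, the number of odd components has the parity of $x-1$. So unless $M-X$
consists of exactly $x-1$ isolated vertices, $X$ receives at least
$2s(x+1)-6-B>2sx$ edges, which is impossible.

Thus $I=V(M)\setminus X$ is independent and $|I|=x-1=(5s-1)/2$. Counting edges
shows that $X$ spans at most $s+B/2$ edges. The vertices of $T$ therefore send
at least $4s-2B>|I|$ edges to $I$, so two of them form a triangle $T'$ with a
vertex of $I$. The sets $X\setminus T'$ and $I\setminus T'$ have equal size, and
there is no perfect matching between them. A set $S\subseteq I\setminus T'$
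violating Hall's condition has size at least $2s-B-2$, and some vertex of
$X\setminus T'$ has no neighbor in $S$. Its degree is at most
$|I|-|S|+s+B/2<2s-B$, a contradiction.

So $M$ is triangle-free, and Theorem~\ref{thm-ha} gives a homomorphism to $C_5$,
with classes of sizes $n_1,\dots,n_5$ in cyclic order. The graph $M$ is not
bipartite, since the degree sums of its sides would differ by at least $2s-B$.
Hence all classes are non-empty, and $n_{i-1}+n_{i+1}\ge2s-B$ for each $i$. It
follows that $n_i\le s+2B$, and then that $n_i\ge s-3B>B$. Every class thus has
a vertex of degree $2s$, so $n_{i-1}+n_{i+1}\ge2s$. Summing over $i$ shows that
equality holds throughout. The non-edges of $M$ between consecutive classes now
form a triangle-free graph with degrees $b_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Let $b$ be the sequence given by Theorem~\ref{thm-red}, and let $D$ consist of
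the $5s$ numbers $3s-1+b_v$. Its length is $2^{O(\sqrt{m\log m})}$, and its
realizations are the complements of the graphs with degrees $2s-b_v$.

Suppose that the formula is satisfiable. Replace each vertex of $C_5$ by $s$
independent vertices, and delete a bipartite realization of $b$ between two
consecutive classes. The resulting graph $M$ is triangle-free, so
$\chi(D)\ge\chi(\overline M)\ge(5s+1)/2$. Conversely, if $D$ is graphic and
$\chi(D)\ge(5s+1)/2$, then the formula is satisfiable by
Lemma~\ref{lemma-basic} and Theorem~\ref{thm-red}.

Finally, if $D$ is graphic, then $\omega(D)=(5s-1)/2$. The lower bound is
Theorem~\ref{thm-yl}. For the upper bound, an independent set of size $(5s+1)/2$
in the complement of a realization would send at least $(5s+1)s-B$ edges to
vertices whose degrees add up to at most $(5s-1)s$. Thus the formula is
satisfiable if and only if $D$ is graphic and $\chi(D)>\omega(D)=(5s-1)/2$. An
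algorithm for either task with the stated running time would decide this in time
$2^{o(m)}$.
\end{proof}

\end{document}
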